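\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\top}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\wh}{\widehat}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\dF}{\operatorname{dist}_{F}}
\newcommand{\dop}{\operatorname{dist}_{\mathrm{op}}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Finite-sample analysis of the tensor normal model:\\ the sharp critical sample size}
\author{Claude}
\date{Autonomous unpublished manuscript}

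\begin{document}
\maketitle

\begin{abstract}
In the tensor normal model one observes $n$ Gaussian arrays of format $d_1\times\dots\times d_k$, with $d_1\ge\dots\ge d_k$, whose covariance is a Kronecker product of $k$ unknown matrices. Invariant theory tells when the maximum likelihood estimator (MLE) exists, but not whether it is accurate. The best guarantee of accuracy that is uniform over the covariance requires the number $N=nd_1\cdots d_k$ of scalar observations to exceed $Ck^2d_1^2$ with a large constant $C$.

We determine the critical sample size of the MLE, including the leading constant. For every $\varepsilon>0$, the MLE attains the minimax rate in the Fisher--Rao distance as soon as $N\ge(1+\varepsilon)(d_1^2+d_2^2)$, with constants depending only on $\varepsilon$. For $N\le d_1^2+d_2^2-5$ the likelihood never has a unique maximizer. In particular, three observations suffice for square matrices of any size.

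We also show that, once $N-d_1^2\gtrsim d_2^2$, the MLE of each factor $a\ge2$ has operator-norm error $O(d_a/\sqrt{N-d_1^2})$, without logarithms or dependence on $k$. Finally, we find the minimax rate for these factors when the largest factor is too large for the MLE to exist. The proofs adapt the analysis of $M$-estimators by self-concordance and covering, due to Ostrovskii and Bach, to a geodesically convex likelihood.
\end{abstract}

\section{Introduction and problem formulation}
\label{sec:intro}

Fix $k\ge2$ and dimensions $d_1\ge\dots\ge d_k\ge2$, and let $D=d_1\cdots d_k$. In the \emph{tensor normal model} one observes independent vectors $X_1,\dots,X_n\sim\mathcal N(0,\Theta_*^{-1})$ in $\R^{d_1}\otimes\dots\otimes\R^{d_k}$, where the precision matrix $\Theta_*$ is known to have the form
\begin{equation}
\label{eq:model}
\Theta=\tau\,\Theta_1\otimes\dots\otimes\Theta_k,\qquad \tau>0,\quad\Theta_a\succ0,\quad\det\Theta_a=1 .
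\end{equation}
The case $k=2$ is the \emph{matrix normal model}. The maximum likelihood estimator (MLE) $\wh\Theta$ minimizes, over the matrices~\eqref{eq:model}, the empirical risk
\[
L_n(\Theta)=\frac1{2n}\sum_{i=1}^n\langle X_i,\Theta X_i\rangle-\frac12\log\det\Theta .
\]
We write $L=\E L_n$ for the population risk, and $\wh\Theta_a,\Theta_{*,a}$ for the normalized factors of $\wh\Theta,\Theta_*$. Errors are measured in the Fisher--Rao distance (up to a factor $\sqrt2$) and the Thompson distance,
\[
\dF(A,B)=\|\log(B^{-1/2}AB^{-1/2})\|_F,\qquad \dop(A,B)=\|\log(B^{-1/2}AB^{-1/2})\| .
\]
We assume nothing about the sparsity or the conditioning of $\Theta_*$. Throughout,
\[
N=nD,\qquad \sd=\sum_{a=1}^kd_a^2,\qquad S=\sum_{a=1}^kd_a .
\]

\subsection{Asymptotic and algebraic theory}
The model has between $\sd/2$ and $\sd$ parameters. For fixed dimensions and $n\to\infty$, the classical theory gives a chi-square limit for the rescaled squared error. In this limit, with probability at least $1-e^{-t}$,
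\begin{equation}
\label{eq:star}
\dF^2(\wh\Theta,\Theta_*)\lesssim\frac{\sd+t}{n}.\tag{$\star$}
\end{equation}
The model is mostly used in the opposite regime, with a few large arrays. There even the existence of $\wh\Theta$ is a delicate matter. It was settled by means of invariant theory in~\cite{DM,DMW}, following~\cite{DKH,AKRS}. For $k=2$, for instance, the MLE almost surely exists and is unique when $N>d_1^2+d_2^2$. These results concern generic data and give no bound on the error.

\subsection{Finite-sample regime}
We study the following question.
\begin{quote}\centering\em
How far above the existence threshold must the sample size be for the MLE to satisfy~\eqref{eq:star}?
\end{quote}
Franks, Oliveira, Ramachandran and Walter~\cite{FORW} obtained the first guarantees that are uniform over $\Theta_*$. For $N\gtrsim k^2d_1^3$ they bound the squared Fisher--Rao error by $O(kd_1^2/n)$ for $\wh\Theta$ and by $O(kd_ad_1^2/N)$ for $\wh\Theta_a$. For $k=2$ they obtain a quadratic threshold and the optimal rates for both factors, up to logarithms. He and Cheng~\cite{HC} recently lowered the threshold to $N\gtrsim k^2d_1^2$ for all $k$. They note that their bound for the smaller factor at $k=2$ is weaker than that of~\cite{FORW}.

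Two problems remain after these works. First, a factor $Ck^2$ separates the sample sizes at which the MLE exists from those at which it is known to be accurate. This gap contains, for example, every small number of observations of a square matrix. Second, the optimal rates for the factors other than the largest one are unknown.

\subsection{Simple case: one factor}
For an unstructured $d\times d$ covariance, the MLE is the inverse sample covariance matrix, and it exists if and only if $n\ge d$. The risk is self-concordant, but a direct use of this fact localizes the MLE only when $\dF\lesssim1$, that is, for $n\gtrsim d^2$. Bounds on Wishart matrices show that~\eqref{eq:star} already holds for $n\ge(1+\varepsilon)d$. Thus existence and accuracy begin at essentially the same sample size. We prove that this remains true for any number of factors, where the MLE has no closed form.

\subsection{Contributions and outline}
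Our plan comes from Ostrovskii and Bach~\cite{OB}, who removed a similar quadratic loss for $M$-estimators in linear prediction. Self-concordance keeps the Hessian stable only in a small neighborhood of a point. They cover a much larger region by such neighborhoods, control the empirical risk on all of them at once, and then trap the estimator in that region by convexity. We follow this plan on the manifold~\eqref{eq:model}, with Thompson balls as the neighborhoods. The manifold has exponential volume growth, and the sharp threshold results from balancing this growth against Gaussian small-ball probabilities.

\begin{theorem}[Simplified formulation of Theorem~\ref{th:sharp} and Proposition~\ref{prop:converse}]
If $N\ge(1+\varepsilon)(d_1^2+d_2^2)$, then with high probability the MLE is unique and satisfies~\eqref{eq:star}, with a constant depending only on $\varepsilon$. If $N\le d_1^2+d_2^2-5$, then no data set has a unique MLE.
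\end{theorem}

\begin{theorem}[Simplified formulation of Theorems~\ref{th:factors} and~\ref{th:minimax}]
Let $a\ge2$. If $N-d_1^2\gtrsim d_2^2$, then $\dop(\wh\Theta_a,\Theta_{*,a})\lesssim d_a/\sqrt{N-d_1^2}$ with probability at least $0.99$. If $N_*:=\min\{N,N^2/d_1^2\}\gtrsim d_2^2$, then the minimax rate for $\Theta_{*,a}$ in this distance is $d_a/\sqrt{N_*}$, whether or not the MLE exists.
\end{theorem}

Section~\ref{sec:profile} introduces the profile likelihood. Section~\ref{sec:basic} treats the individual factors, Section~\ref{sec:sharp} the sharp threshold, and Section~\ref{sec:highdim} the minimax rates. Section~\ref{sec:related} discusses the origin of the tools. Most proofs are in the appendix.

\subsection{Notation}
We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The constants $C,c>0$ may change from line to line. They are absolute, except in Theorem~\ref{th:sharp} and its proof, where they may depend on $\varepsilon$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. A \emph{Gaussian matrix} has independent $\mathcal N(0,1)$ entries. All projections are orthogonal.

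\section{Profile likelihood and self-concordance}
\label{sec:profile}

Replacing $X_i$ by $\Theta_*^{1/2}X_i$ replaces $\wh\Theta$ by $\Theta_*^{-1/2}\wh\Theta\Theta_*^{-1/2}$, and similarly for each factor. In all proofs of upper bounds we therefore take $\Theta_*=I$.

\subsection{A problem on the Grassmannian}
Let $\cA$ be a nonempty set of modes, and let $\R^M=\R^n\otimes\bigotimes_{a\in\cA}\R^{d_a}$. We identify a $d_a\times d_a$ matrix with the operator on $\R^M$ that acts on mode $a$ alone. Let $\fg$ be the space of sums $Z=\sum_{a\in\cA}Z_a$ with traceless $Z_a$, and let $\fp$ be its subspace of symmetric elements. We use two norms on $\fg$:
\[
|Z|^2=\frac{\tr(Z^\T Z)}M=\sum_{a\in\cA}\frac{\|Z_a\|_F^2}{d_a},\qquad \|Z\|_+=\sum_{a\in\cA}\|Z_a\| .
\]
Here and below, $\|Z_a\|_F$ is the norm of the $d_a\times d_a$ matrix. The inner product on $\fg$ is the one associated with $|\cdot|$. With $s=\sum_{a\in\cA}d_a$ we have $\|Z\|\le\|Z\|_+\le\sqrt s\,|Z|$.

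The set $\cP=\exp(\fp)$ consists of the Kronecker products of $I_n$ with positive definite factors of determinant one. For a projection $P=UU^\T$ of rank $p$, where $U^\T U=I_p$, define
\[
f_P(\Theta)=\log\det(U^\T\Theta U),\qquad\Theta\in\cP .
\]
Then $f_P(I)=0$. Jacobi's identity for complementary minors gives
\begin{equation}
\label{eq:dual}
f_P(\Theta)=f_{I-P}(\Theta^{-1}).
\end{equation}

\paragraph{Example 1: profiling out the first factor.}
Let $\cA=\{2,\dots,k\}$, $p=d_1$ and $M=N/d_1$, and suppose that $p<M$. Arrange the data in a Gaussian matrix $\bX\in\R^{M\times p}$. With $\Omega=\tau\Theta_1$ and $\Theta'=I_n\otimes\Theta_2\otimes\dots\otimes\Theta_k\in\cP$,
\[
2nL_n=\tr(\Omega\,\bX^\T\Theta'\bX)-M\log\det\Omega .
\]
The unique minimizer in $\Omega$ is
\begin{equation}
\label{eq:response}
\Omega=M(\bX^\T\Theta'\bX)^{-1}.
\end{equation}
The minimal value is $Mf_P(\Theta')$ plus a term free of $\Theta'$, where $P$ projects onto the range of $\bX$. Hence the MLEs correspond bijectively to the minimizers of $f_P$, and $P$ is uniformly distributed. The ordering of the dimensions plays no role here.

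\paragraph{Example 2: profiling out the scale.}
The same computation applies with $\cA=\{1,\dots,k\}$, $p=1$, $M=N$ and $\Omega=\tau$.

\subsection{Self-concordance}
Call $g$ a \emph{product matrix} if it is a Kronecker product of $I_n$ with factors of determinant one, and let $P_g$ project onto the range of $gP$. The geodesics of $\cP$ are the curves $g_t^\T g_t$, where $g_t=e^{tZ/2}g$ and $Z\in\fp$. Put $\phi(t)=f_P(g_t^\T g_t)$. Differentiation gives
\begin{equation}
\label{eq:derivs}
\phi'(t)=\tr(P_{g_t}Z),\qquad\phi''(t)=\|(I-P_{g_t})ZP_{g_t}\|_F^2,\qquad|\phi'''(t)|\le2\|Z\|\,\phi''(t).
\end{equation}
So $f_P$ is convex along geodesics, and pseudo self-concordant in the sense of~\cite{Bach,OB} with respect to the operator norm. The next lemma states the resulting stability of the Hessian in the form we need.

\begin{lemma}
\label{lem:transport}
Let $g$ be a product matrix, $\kappa=\|g\|\|g^{-1}\|$, $Z\in\fg$ and $Z'=g^{-1}Zg$. Then $Z'\in\fg$ and $|Z|/\kappa\le|Z'|\le\kappa|Z|$. For projections $P,P'$ of equal rank,
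\begin{gather*}
\|(I-P_g)ZP_g\|_F\ge\kappa^{-1}\|(I-P)Z'P\|_F,\\
\|ZP_g\|_F\le\kappa\|Z'P\|_F,\qquad \|P_g-P'_g\|_F\le\kappa\|P-P'\|_F .
\end{gather*}
\end{lemma}
\begin{proof}
Conjugation by $g$ acts on each $Z_a$ separately and preserves its trace. The three inequalities follow from the identities
\begin{gather*}
(I-P)Z'P=(I-P)g^{-1}(I-P_g)ZP_g\,gP,\qquad ZP_g=gZ'Pg^{-1}P_g,\\
(I-P'_g)P_g=(I-P'_g)g(I-P')Pg^{-1}P_g,
\end{gather*}
together with $\|P-P'\|_F^2=2\|(I-P')P\|_F^2$.
\end{proof}

\section{Basic results: the individual factors}
\label{sec:basic}

We first show that the error of the profile estimator is a subgaussian vector. The dimension of the Grassmannian takes the place of the sample size.

\begin{proposition}
\label{prop:core}
There is an absolute integer $C_0$ with the following property. Let $P$ be a uniformly distributed projection of rank $p$ in $\R^M$, and suppose that
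\[
\nu:=p(M-p)\ge C_0\max_{a\in\cA}d_a^2 .
\]
Then $s\le\sqrt\nu$, and there is an event $\cE$ of probability at least $1-Ce^{-c\nu/s}$ on which $f_P$ has a unique minimizer $e^\theta$, $\theta\in\fp$. On this event $\|\theta\|_+<1$ and $|f_P(e^\theta)|\lesssim p|\theta|^2$. For all $Z\in\fp$ with $|Z|\le1$ and all $u\ge0$,
\begin{equation}
\label{eq:subg}
\Prob\big(\cE\cap\{|\langle Z,\theta\rangle|\ge u\}\big)\le Ce^{-c\nu u^2}.
\end{equation}
\end{proposition}

Applied to the two examples, this gives our basic result.

\begin{theorem}
\label{th:factors}
Let $\nu=N-d_1^2\ge C_0d_2^2$ and $s=d_2+\dots+d_k$. For each $a\ge2$ and $0\le t\le c\nu/s$, with probability at least $1-Ce^{-t}$ the MLE exists, is unique, and satisfies
\begin{equation}
\label{eq:factors}
\dop^2(\wh\Theta_a,\Theta_{*,a})\lesssim\frac{d_a(d_a+t)}{\nu},\qquad
\dF^2(\wh\Theta_a,\Theta_{*,a})\lesssim\frac{d_a(d_a^2+t)}{\nu}.
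\end{equation}
If $N>C_0d_1^2$, the same conclusion holds for every $a\ge1$ with $\nu=N-1$ and $s=S$.
\end{theorem}

If all other factors were known, the data would amount to $N/d_a$ independent vectors in $\R^{d_a}$. Their sample covariance matrix has errors of the order~\eqref{eq:factors} with $N$ in place of $\nu$. So whenever the theorem applies with $\nu\asymp N$, not knowing the other factors costs only a constant, however many and however large they are.

\section{Improved results: sharp critical sample size}
\label{sec:sharp}

Theorem~\ref{th:factors} involves a large constant, because its proof needs the MLE to be close to $\Theta_*$. Our main result removes this constant.

\begin{theorem}
\label{th:sharp}
For every $\varepsilon\in(0,1]$ there are $C,c>0$, depending only on $\varepsilon$, such that the following holds whenever
\begin{equation}
\label{eq:threshold}
N\ge(1+\varepsilon)(d_1^2+d_2^2).
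\end{equation}
For $0\le t\le cN/S$, with probability at least $1-Ce^{-t}$ the MLE exists, is unique, and satisfies
\[
\dF^2(\wh\Theta,\Theta_*)\le C\,\frac{\sd+t}n,\qquad\dop(\wh\Theta,\Theta_*)\le C\log d_1 .
\]
If also $N-d_1^2\ge C_0d_2^2$, then on the same event $\dop(\wh\Theta,\Theta_*)\le C$ and $L(\wh\Theta)-L(\Theta_*)\le C(\sd+t)/n$.
\end{theorem}

We have $k\le\log_2N$, and $d_a\le N^{1/3}$ for $a\ge3$. Therefore
\begin{equation}
\label{eq:S}
S\lesssim\sqrt N\quad\text{whenever }N\ge d_1^2,
\end{equation}
and the theorem allows failure probabilities as small as $Ce^{-c\sqrt N}$. Its rate is minimax optimal by Theorem~\ref{th:minimax} below. The leading constant in~\eqref{eq:threshold} is optimal for every shape of the array.

\begin{proposition}
\label{prop:converse}
If $N\le d_1^2+d_2^2-5$, then for every data set the set of minimizers of $L_n$ is empty or unbounded.
\end{proposition}

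For $d\times d$ matrices, \eqref{eq:threshold} holds with $n=3$ and $\varepsilon=1/2$, whereas two observations do not give an almost surely unique MLE~\cite{DKH,DM}. For $d\times d\times3$ arrays with $d\ge3$, one observation suffices.

We briefly describe the proof. Proposition~\ref{prop:core} covers all formats except those in which the data consist of a bounded number $m\ge3$ of matrices with comparable sides. In that case the error is of constant order in every direction, and a quadratic expansion at $\Theta_*$ is of no use. We use two covering arguments instead. The first covers the parameter space by Thompson balls of radius one. The number of balls with a given spectrum is compared with the probability that one of them meets the sublevel set $\{L_n\le L_n(\Theta_*)\}$, after the scale is profiled out. This localizes the MLE and bounds the small factors. The second covers the pairs of subspaces of $\R^{d_1}$ and $\R^{d_2}$, and shows that the data have no large block close to zero. The likelihood equations then force the log-eigenvalues of $\wh\Theta$ to have exponential tails.

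\section{High-dimensional setup}
\label{sec:highdim}

When $d_1^2>N$, the MLE does not exist. The smaller factors can still be estimated, by discarding part of the data. Put
\[
M=N/d_1,\qquad N_*=M\min\{d_1,M\},\qquad p_*=\min\{d_1,\lfloor M/2\rfloor\}.
\]
The \emph{truncated MLE} is the MLE computed from the entries whose first index is at most $p_*$.

\begin{theorem}
\label{th:minimax}
\begin{enumerate}
\item If $N_*\ge6C_0d_2^2$, the truncated MLE satisfies the conclusion of Theorem~\ref{th:factors} for each $a\ge2$, with $N_*$ in place of $\nu$.
\item For every format, every $a\ge2$ and every estimator $\widetilde\Theta_a$, there is $\Theta_*$ under which, with probability at least $1/3$,
\[
\dF^2(\widetilde\Theta_a,\Theta_{*,a})\gtrsim d_a^3/N_*\quad\text{and hence}\quad\dop^2(\widetilde\Theta_a,\Theta_{*,a})\gtrsim d_a^2/N_* .
\]
If $N\ge d_1^2$, this also holds for $a=1$, and every estimator $\widetilde\Theta$ satisfies $\dF^2(\widetilde\Theta,\Theta_*)\gtrsim\sd/n$ in the same sense.
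\end{enumerate}
\end{theorem}

For example, in the matrix normal model with $n\ge6C_0$, the minimax Thompson error for the smaller factor is of order $\sqrt{d_2/(nd_1)}+1/n$. It stops improving once $d_1$ exceeds $nd_2$.

\section{Related work}
\label{sec:related}

\paragraph{Kronecker covariance and scaling.}
The geodesic convexity of the likelihood was observed by Wiesel~\cite{Wiesel}. The analysis in~\cite{FORW} combines it with a spectral gap at $\Theta_*$ and the stability of this gap nearby. Related arguments apply to Tyler's estimator~\cite{FM,LR}. Two devices in the proof of Proposition~\ref{prop:core} were, to our knowledge, first used for this model by He and Cheng~\cite{HC}. One transports a bound on all of $\fg$ by conjugation. The other applies concentration of measure to a Lipschitz extension of a constrained estimator. We use them on the Grassmannian, which yields the quantity $N-d_1^2$, and we merge modes to remove the dependence on $k$. Like~\cite{FORW}, we avoid logarithms in the spectral gap by a moment comparison of Pisier~\cite{Pisier}.

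\paragraph{Invariant theory.}
Identity~\eqref{eq:dual} expresses the castling transform of Sato and Kimura, which is the main reduction in~\cite{DMW}. Proposition~\ref{prop:converse} is a standard stabilizer count, included for completeness; the exact thresholds for generic data are in~\cite{DM,DMW}. Comparisons between the weights of a representation and the roots of the group appear in~\cite{AVE,BK}, and our first covering argument is a probabilistic comparison of this kind. The dimension count in the second one also underlies Reineke's proof that generic tuples of matrices are dimension expanders~\cite{Reineke}. These works do not bound the estimation error.

\section{Conclusion}

The MLE in the tensor normal model attains the optimal Fisher--Rao rate as soon as the sample size exceeds the existence threshold by a fixed proportion. When $N-d_1^2\gtrsim d_2^2$, we also have logarithm-free operator-norm bounds for the individual factors. Two refinements remain unproved in the range where~\eqref{eq:threshold} holds and $N-d_1^2<C_0d_2^2$. We do not know whether the factor $\log d_1$ in the Thompson bound can be removed there, and we do not obtain the individual rates~\eqref{eq:factors} for the modes $a\ge3$, which then have bounded dimension.

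\appendix

\section{Probabilistic and geometric tools}
\label{app:tools}

We use the following known facts.

\begin{enumerate}
\item[(T1)] The singular values of an $r\times r'$ Gaussian matrix, $r\ge r'$, lie within $\sqrt{r'}+u$ of $\sqrt r$ with probability at least $1-2e^{-u^2/2}$~\cite[Corollary~5.35]{Vershynin}. Chernoff's bound gives $\Prob(\chi_r^2\le\eta^2r)\le(\sqrt e\,\eta)^r$.

\item[(T2)] Let $P$ be a uniformly distributed projection of given rank in $\R^M$, $M\ge3$, and let $F$ be $\ell$-Lipschitz for the Frobenius norm. Then $F(P)$ deviates from its mean, or from its median, by at least $u$ with probability at most $Ce^{-cMu^2/\ell^2}$. This follows from concentration on $SO(M)$~\cite[Chapter~5]{Meckes}.

\item[(T3)] For $\eta\in(0,1)$, the projections of rank $u$ in $\R^d$ have an $\eta$-net in operator norm with at most $(C/\eta)^{u(d-u)}$ elements~\cite{Szarek}.

\item[(T4)] On positive definite $h\times h$ matrices, $\dF(A,B)\ge\|\log A-\log B\|_F$, and $A\mapsto\|\log A\|$ is convex along geodesics~\cite[Chapter~6]{Bhatia}. The ordered log-eigenvalues of $A$ and $B$ differ by at most $\dop(A,B)$. The measure $(\det A)^{-(h+1)/2}\mathrm dA$ is invariant under congruence. Under it the ordered log-eigenvalues $x$ have density proportional to $\prod_{i<j}2\sinh(|x_i-x_j|/2)$~\cite[Theorem~3.2.17]{Muirhead}.
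\end{enumerate}

\begin{lemma}[Decoupling]
\label{lem:dec}
Let $\bX,\bX_1,\dots,\bX_r$ be independent Gaussian matrices of the same size. For an $r$-linear form $T$, let $T^\circ(\bX)$ be the component of degree $r$ in the Hermite expansion of $T(\bX,\dots,\bX)$. For any bounded family of such forms,
\[
\E\sup_T|T^\circ(\bX)|\le r^{r/2}\,\E\sup_T|T(\bX_1,\dots,\bX_r)| .
\]
\end{lemma}
\begin{proof}
Let $\bar\bX=r^{-1/2}\sum_j\bX_j$. For matrices $A_1,\dots,A_r$ and $A=r^{-1/2}\sum_jA_j$,
\[
\E\Big[\prod_je^{\langle A_j,\bX_j\rangle-\|A_j\|_F^2/2}\,\Big|\,\bar\bX\Big]=e^{\langle A,\bar\bX\rangle-\|A\|_F^2/2}.
\]
The terms linear in each $A_j$ give $\E[T(\bX_1,\dots,\bX_r)\mid\bar\bX]=r^{-r/2}T^\circ(\bar\bX)$. Now apply Jensen's inequality.
\end{proof}

For a random matrix $H$ and an integer $q\ge1$, write $[H]_q=(\E\tr(HH^\T)^q)^{1/(2q)}$.

\begin{lemma}[After Pisier~\cite{Pisier}]
\label{lem:pisier}
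Let $(H_i)$ be finitely many random matrices of equal size, whose entries are polynomials with nonnegative coefficients in independent $\mathcal N(0,1)$ variables. Let $(H_i')$ be an independent copy of this family. Then
\[
\E\Big\|\sum_iH_i\otimes H_i'\Big\|\le\max_i[H_i]_q\cdot\Big[\sum_iH_i\Big]_q .
\]
\end{lemma}
\begin{proof}
For $\iota=(i_1,\dots,i_{2q})$ let $w_\iota=\E\tr(H_{i_1}H_{i_2}^\T\cdots H_{i_{2q-1}}H_{i_{2q}}^\T)$. Gaussian moments are nonnegative, so $w_\iota\ge0$. H\"older's inequality gives $w_\iota\le\max_i[H_i]_q^{2q}$. Finally, $[\sum_iH_i\otimes H_i']_q^{2q}=\sum_\iota w_\iota^2$ and $[\sum_iH_i]_q^{2q}=\sum_\iota w_\iota$.
\end{proof}

Let $K\ge1$, $b,b'\le K$ and $q=\lceil K\rceil$. For independent Gaussian matrices $G,G_1,G_2$ of sizes $b\times b'$, $b\times r$ and $b'\times r$,
\begin{equation}
\label{eq:gauss}
[G]_q\lesssim\sqrt K,\qquad[G_1G_2^\T]_q\lesssim\sqrt{K(K+r)} .
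\end{equation}
Both bounds follow from (T1), since $K^{1/(2q)}\lesssim1$ and $G_1G_2^\T$ has the law of $G(G_2G_2^\T)^{1/2}$.

\section{Curvature of the profile likelihood}
\label{app:curv}

We use the notation of Proposition~\ref{prop:core}. Let $\cG$ be the set of projections $P$ of rank $p$ such that
\[
\|ZP\|_F\le2\sqrt p\,|Z|\quad\text{and}\quad\|(I-P)ZP\|_F\ge\tfrac14\sqrt p\,|Z|\qquad\text{for all }Z\in\fg .
\]

\begin{lemma}
\label{lem:curv}
Let $\delta>0$ be smaller than a suitable absolute constant, $p\le M/2$, and $\nu\ge\delta^{-6}\max_{a\in\cA}d_a^2$. Then $s\le5\delta\sqrt\nu$ and $\Prob(P\in\cG)\ge\max\{3/4,\,1-Ce^{-c\nu/s}\}$. The constants $C,c$ do not depend on $\delta$.
\end{lemma}

\begin{proof}
Put $K=\delta\sqrt\nu$. We have $d_a\le K$, $\nu\le pM$, and $2\sqrt\nu\le M\le2\nu\le K^3$. The last inequality uses $d_a\ge2$.

$\boldsymbol{1^o}$. \emph{Merging modes.}
As long as two modes of $\cA$ have dimensions whose product is at most $K$, merge them into one. This enlarges $\fg$ and preserves $|\cdot|$. In the end the dimensions $b_a$ are at most $K$, and any two have product larger than $K$. Since $M\le K^3$, at most five modes remain. A sum of integers $\ge2$ is at most their product, so $s\le5K$. In steps $2^o$--$4^o$, suprema are over the unit sphere of the enlarged space. Its elements have at most five components, and $\|Z_a\|_F\le\sqrt{b_a}$.

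$\boldsymbol{2^o}$. \emph{Quadratic terms.}
Let $\bX$ be an $M\times p$ Gaussian matrix and $Q(A)=\tr(\bX^\T A\bX)-p\tr A$. We claim that
\begin{equation}
\label{eq:quad}
\E\sup_{Z,Z'}|Q(Z'Z)|\lesssim K\sqrt{pM}\le\delta pM .
\end{equation}
By Lemma~\ref{lem:dec}, it suffices to bound the expected supremum of $|\tr(\bX_1^\T Z_a'Z_{a'}\bX_2)|$ for each pair of modes $a,a'$.

If $a\ne a'$, cut $\bX_1,\bX_2$ into $r=pM/(b_ab_{a'})$ slices $G_i,G_i'$ of size $b_a\times b_{a'}$. The trace equals $\sum_i\tr(G_i^\T Z_a'G_i'Z_{a'}^\T)$, so its modulus is at most $\sqrt{b_ab_{a'}}\,\|\sum_iG_i\otimes G_i'\|$. By Lemma~\ref{lem:pisier} and~\eqref{eq:gauss}, the expectation of this bound is $O(\sqrt{b_ab_{a'}r}\,K)=O(K\sqrt{pM})$.

If $a=a'$, unfold $\bX_1,\bX_2$ into matrices $G_1,G_2$ of size $b_a\times(pM/b_a)$. The modulus of the trace is at most $b_a\|G_2G_1^\T\|$. By~\eqref{eq:gauss} with $b_a$ in place of $K$, this has expectation $O(b_a^2+b_a\sqrt{pM})$. This proves~\eqref{eq:quad}.

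$\boldsymbol{3^o}$. \emph{Quartic term.}
Let $T_Z(\bX_1,\dots,\bX_4)=\tr[(\bX_1^\T Z\bX_2)^\T\bX_3^\T Z\bX_4]$. Since $\tr Z=0$, Wick's formula gives
\[
\|\bX^\T Z\bX\|_F^2=T_Z^\circ(\bX)+pQ(Z^\T Z)+pQ(ZZ^\T)+2Q(Z^2)+p^2\tr(Z^\T Z)+p\tr(Z^2).
\]
We have $T_Z=\tr(Z^\T HZH'^\T)$ with $H=\bX_1\bX_3^\T$ and $H'=\bX_2\bX_4^\T$. Fix modes $a,a'$, possibly equal. Cut $H,H'$ into blocks $H_{ij},H'_{ij}$ of size $b_a\times b_{a'}$, whose rows run along mode $a$ and whose columns run along mode $a'$. Then
\[
|\tr(Z_a^\T HZ_{a'}H'^\T)|=\Big|\sum_{i,j}\tr(Z_a^\T H_{ij}Z_{a'}H_{ij}'^\T)\Big|\le\sqrt{b_ab_{a'}}\,\Big\|\sum_{i,j}H_{ij}\otimes H'_{ij}\Big\| .
\]
Each $H_{ij}$ is a product of independent Gaussian matrices with inner dimension $p$, and $\sum_{i,j}H_{ij}$ has the law of $M(b_ab_{a'})^{-1/2}H_{11}$. Lemmas~\ref{lem:dec} and~\ref{lem:pisier} and~\eqref{eq:gauss} give $\E\sup_Z|T_Z^\circ(\bX)|\lesssim MK(K+p)\lesssim\delta pM^2$. Together with~\eqref{eq:quad}, this yields
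\begin{equation}
\label{eq:quart}
\sup_Z\|\bX^\T Z\bX\|_F^2\le p(p+1)M+\Delta,\qquad \Delta\ge0,\quad\E\Delta\lesssim\delta pM^2 .
\end{equation}

$\boldsymbol{4^o}$. \emph{Passing to $P$.}
Write $\bX=UW^{1/2}$ with $W=\bX^\T\bX$. Then $U$ is independent of $W$, and $P=UU^\T$ is uniformly distributed. Put $B=U^\T ZU$. From $\E W=MI$ and $\E[WBW\mid U]=M^2B+MB^\T+M(\tr B)I$ we get
\[
\E[\|Z\bX\|_F^2\mid U]=M\|ZP\|_F^2,\qquad\E[\|\bX^\T Z\bX\|_F^2\mid U]\ge M(M-1)\|PZP\|_F^2 .
\]
Also $(p+1)/(M-1)\le1/2+C\delta$. By~\eqref{eq:quad}, \eqref{eq:quart} and the inequalities of Jensen and Markov, for small $\delta$ the bounds
\[
\tfrac78p\le\|ZP\|_F^2\le\tfrac98p,\qquad\|PZP\|_F^2\le\tfrac58p
\]
hold for all unit $Z$ with probability at least $3/4$. They imply $\|(I-P)ZP\|_F^2\ge p/4$.

$\boldsymbol{5^o}$. \emph{Concentration.}
Return to the original $\fg$, whose unit elements satisfy $\|Z\|\le\sqrt s$. The functions $\sup_{|Z|=1}\|ZP\|_F$ and $\inf_{|Z|=1}\|(I-P)ZP\|_F$ are $2\sqrt s$-Lipschitz in $P$. By $4^o$, the median of the first is at most $\sqrt{9p/8}$, and that of the second is at least $\sqrt p/2$. Now (T2) gives $\Prob(P\notin\cG)\le Ce^{-cMp/s}$.
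\end{proof}

\section{Proofs of theorems}

\subsection{Proof of Proposition~\ref{prop:core}}
By~\eqref{eq:dual} we may assume that $p\le M/2$. We take $C_0=\lceil\delta^{-6}\rceil$, with an absolute $\delta\le1/5$ small enough for Lemma~\ref{lem:curv} and for step $4^o$ below.

$\boldsymbol{1^o}$. \emph{Uniform curvature.}
The set $\cB=\{e^\theta:\theta\in\fp,\ \|\theta\|_+\le1\}$ is compact, and it is geodesically convex by (T4). If $g$ is a product matrix with $g^\T g\in\cB$, then $\|g\|\|g^{-1}\|\le e$. For such $g$, for $P\in\cG$ and for $Z\in\fp$, Lemma~\ref{lem:transport} gives
\begin{equation}
\label{eq:uniform}
p|Z|^2\lesssim\|(I-P_g)ZP_g\|_F^2\le\|ZP_g\|_F^2\lesssim p|Z|^2 .
\end{equation}
By~\eqref{eq:derivs}, $f_P$ has a unique minimizer over $\cB$ for each $P\in\cG$. We denote it by $e^{\theta(P)}$.

$\boldsymbol{2^o}$. \emph{Sensitivity.}
Let $P,P'\in\cG$, and let $g_t^\T g_t$, with $g_t=e^{tZ/2}g_0$ and $t\in[0,1]$, be the geodesic from $e^{\theta(P)}$ to $e^{\theta(P')}$. Let $\phi,\psi$ be the restrictions of $f_P,f_{P'}$ to it. Optimality gives $\phi'(0)\ge0\ge\psi'(1)$. Put $g=g_1$. By~\eqref{eq:derivs} and~\eqref{eq:uniform},
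\[
p|Z|^2\lesssim\phi'(1)-\psi'(1)=\tr[(P_g-P'_g)Z].
\]
Since $P_g-P_g'=P_g(P_g-P_g')+(P_g-P_g')P_g'$, the right-hand side is at most
\[
(\|ZP_g\|_F+\|ZP_g'\|_F)\|P_g-P'_g\|_F\lesssim\sqrt p\,|Z|\,\|P-P'\|_F .
\]
Using (T4), we conclude that $|\theta(P)-\theta(P')|\le|Z|\lesssim p^{-1/2}\|P-P'\|_F$.

$\boldsymbol{3^o}$. \emph{Symmetry.}
Let $O$ be a Kronecker product of $I_n$ with orthogonal matrices. The map $P\mapsto OPO^\T$ preserves $\cG$ and the law of $P$, and $\theta(OPO^\T)=O\theta(P)O^\T$. Hence each component of $\E[\theta(P)\mathbf 1_{\cG}]$ is both scalar and traceless, so it vanishes.

Fix $Z\in\fp$ with $|Z|\le1$. By McShane's theorem, $\langle Z,\theta(\cdot)\rangle$ extends from $\cG$ to an $O(p^{-1/2})$-Lipschitz function $F$ on all projections of rank $p$. By (T2), $\Prob(|F-\E F|\ge u)\le Ce^{-c\nu u^2}$. Since $\E[F\mathbf 1_\cG]=0$, we have $\frac34|\E F|\le\E|F-\E F|\lesssim\nu^{-1/2}$. This proves~\eqref{eq:subg} for $\theta=\theta(P)$, with $\{P\in\cG\}$ in place of $\cE$.

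$\boldsymbol{4^o}$. \emph{Localization.}
For each $a$, take a $1/4$-net of the unit sphere of $\R^{d_a}$ with at most $9^{d_a}$ points. Then $\|\theta\|_+\le2\max\sum_a\pm v_a^\T\theta_av_a$, where the maximum is over at most $18^s$ choices of signs and net points. Each sum is a linear functional of $\theta$ of norm at most $\sqrt s$. Since $s^2\le25\delta^2\nu$, for small $\delta$ we obtain
\[
\Prob(P\in\cG,\ \|\theta(P)\|_+=1)\le C\,18^se^{-c\nu/(4s)}\le Ce^{-c\nu/(8s)} .
\]
Let $\cE=\{P\in\cG,\ \|\theta(P)\|_+<1\}$. On $\cE$, the point $e^{\theta(P)}$ is a strict local minimizer of $f_P$, so by convexity it is the unique global minimizer. Integrating the upper bound in~\eqref{eq:uniform} twice along the geodesic from this point to $I$ gives $0\le-f_P(e^\theta)\lesssim p|\theta|^2$. \qed

\subsection{Proof of Theorem~\ref{th:factors}}
Apply Proposition~\ref{prop:core} to Example~1, where $p(M-p)=N-d_1^2$. On $\cE$ we have $\log\wh\Theta_a=\theta_a$. The norm $\|\theta_a\|$ is at most twice the largest modulus of $9^{d_a}$ linear functionals $v^\T\theta_av$ with unit $v$. Similarly, $\|\theta_a\|_F$ is at most twice the largest of $5^{d_a^2}$ functionals $\tr(A\theta_a)$ with $\|A\|_F=1$. All these functionals have norm at most $\sqrt{d_a}$ on $(\fp,|\cdot|)$. So~\eqref{eq:subg} and a union bound give~\eqref{eq:factors}. The last claim follows in the same way from Example~2. \qed

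\subsection{Proof of Theorem~\ref{th:sharp}}
In this subsection, constants other than $C_0$ may depend on $\varepsilon$. If $\lambda_1,\dots,\lambda_D$ are the eigenvalues of $\log\wh\Theta$, then $L(\wh\Theta)-L(I)=\frac12\sum_j(e^{\lambda_j}-1-\lambda_j)$. So the bound on the excess risk follows from the other two whenever $\|\log\wh\Theta\|\lesssim1$.

$\boldsymbol{1^o}$. \emph{The case $N>C_0d_1^2$.}
Apply Proposition~\ref{prop:core} to Example~2. By~\eqref{eq:response}, the scale of the MLE satisfies $\log\tau=\log(N/\|\bX\|_F^2)-f_P(e^\theta)$. With probability at least $1-Ce^{-t}$, a net of the unit sphere of $\fp$ gives $|\theta|^2\lesssim(\sd+t)/N$, and (T1) gives $\log^2(N/\|\bX\|_F^2)\lesssim(1+t)/N$. Moreover, $|f_P(e^\theta)|\lesssim|\theta|^2\le|\theta|$. Hence
\[
\dF^2(\wh\Theta,I)=D(|\theta|^2+\log^2\tau)\lesssim(\sd+t)/n,\qquad\|\log\wh\Theta\|\le1+|\log\tau|\lesssim1 .
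\]

From now on $N\le C_0d_1^2$. Then $\sd/n\gtrsim D$ and $N/S\lesssim d_1$. It therefore suffices to prove existence, uniqueness, the Thompson bound, and $\|\log\wh\Theta\|_F^2\lesssim D$, with probability at least $1-Ce^{-cd_1}$. In particular, we may assume that $d_1$ exceeds any given constant.

$\boldsymbol{2^o}$. \emph{The case $N-d_1^2\ge C_0d_2^2$.}
Apply Proposition~\ref{prop:core} to Example~1. Here $\nu/s\ge\sqrt\nu\ge\sqrt\varepsilon\,d_1$, so $\|\log\wh\Theta'\|\le1$ with the required probability. Since $M\ge(1+\varepsilon)d_1$, (T1) shows that, with the required probability, all eigenvalues of $\bX^\T\bX/M$ are of order one. By~\eqref{eq:response}, $\|\log\wh\Theta\|\lesssim1$, which suffices.

From now on also $N-d_1^2<C_0d_2^2$. Put $m=N/(d_1d_2)=nd_3\cdots d_k$. Condition~\eqref{eq:threshold} gives
\[
d_1\asymp d_2,\qquad3\le m\lesssim1 .
\]
We view the data as $m$ Gaussian matrices $Y_1,\dots,Y_m$ of size $d_1\times d_2$. We collect the small factors in the $m\times m$ matrix $\Xi=I_n\otimes\Theta_3\otimes\dots\otimes\Theta_k$; for $k=2$ this is $I_n$. Steps $3^o$--$5^o$ prove that, with the required probability,
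\begin{equation}
\label{eq:small}
\text{the MLE exists, is unique, and }\|\log\wh\Xi\|\lesssim1 .
\end{equation}

$\boldsymbol{3^o}$. \emph{Castling.}
Consider the model with $(d_1,d_2)$ replaced by any pair $h_1\ge h_2$ such that $q(h_1,h_2):=mh_1h_2-h_1^2-h_2^2>0$. Put $h_1'=mh_2-h_1$. Then $h_1'>0$ and $q(h_1',h_2)=q(h_1,h_2)$. By Example~1 and~\eqref{eq:dual}, the profile likelihoods for $(h_1,h_2)$ and $(h_1',h_2)$ have the same law, up to inversion of the argument. So the event~\eqref{eq:small} has the same probability for both pairs.

Start from $(d_1,d_2)$. As long as $2h_1>mh_2$, replace $h_1$ by $h_1'$ and reorder the pair. The sum $h_1+h_2$ decreases, so the process stops. Throughout, $mh_1h_2\ge q(d_1,d_2)\ge\varepsilon d_1^2$. With $N'=mh_1h_2$, the final pair thus satisfies
\begin{equation}
\label{eq:reduced}
h_1\asymp h_2\asymp d_1,\qquad N'\ge2h_1^2,\qquad N'\ge3h_2^2,\qquad N'\ge24m^2,
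\end{equation}
where the last inequality holds because $d_1$ is large. It suffices to prove~\eqref{eq:small} for this pair.

$\boldsymbol{4^o}$. \emph{Covering the parameter space.}
Put $h_3=m$, and let $X\in\R^{N'}$ be the data. Consider triples $A=(A_1,A_2,A_3)$ of positive definite matrices of sizes $h_1,h_2,h_3$ and determinant one. Let $\xi_1,\xi_2,\xi_3$ be independent, with $\xi_a$ a uniformly chosen eigenvalue of $\log A_a$. These variables are centered. For a random variable $\xi$ with an independent copy $\xi'$, put $\Gamma(\xi)=\E|\xi-\xi'|$, and let $\gamma(A)=\Gamma(\xi_2+\xi_3)$. Jensen's inequality gives
\begin{equation}
\label{eq:jensen}
\|\log A_a\|/h_a\le\E|\xi_a|\le\Gamma(\xi_a)\le\gamma(A),\qquad a=2,3 .
\end{equation}
For independent $\xi,\zeta$ with distribution functions $F_\xi,F_\zeta$, one has the energy identity $2\E|\xi-\zeta|-\Gamma(\xi)-\Gamma(\zeta)=2\int(F_\xi-F_\zeta)^2$. Taking $\xi=\xi_1$ and $\zeta=-\xi_2-\xi_3$ gives $2\E|\xi_1+\xi_2+\xi_3|\ge\Gamma(\xi_1)+\gamma(A)$. By~\eqref{eq:reduced} and~\eqref{eq:jensen},
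\begin{equation}
\label{eq:balance}
N'\,\E|\xi_1+\xi_2+\xi_3|-\sum_{a=1}^3h_a^2\Gamma(\xi_a)\ge\Big(\frac{N'}2-h_2^2-m^2\Big)\gamma(A)\ge\frac{N'}8\gamma(A).
\end{equation}

Fix a constant $C_1$, to be chosen in step $5^o$. For an integer $R\ge1$, let $\mathcal T_R$ be the set of triples with $R\le\gamma(A)<R+1$ and $\max_a\|\log A_a\|\le C_1h_2R$. Write $A^\otimes=A_1\otimes A_2\otimes A_3$. We claim that, for a sufficiently large constant integer $R_0$,
\begin{equation}
\label{eq:cover}
\Prob\Big(\langle X,A^\otimes X\rangle\le2N'\text{ for some }A\in\bigcup_{R\ge R_0}\mathcal T_R\Big)\le e^{-N'} .
\end{equation}

Split $\mathcal T_R$ into classes according to the integer parts of the ordered log-eigenvalues of $A_1,A_2,A_3$. There are at most $(Ch_2R)^{Ch_2}\le\exp(CN'+Ch_2R)$ classes. Within a class, each $\Gamma(\xi_a)$ varies by at most $2$. In each class choose a maximal $1$-separated set $\mathcal N$ for the metric $\max_a\dop(A_a,A_a')$.

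We bound the size of $\mathcal N$ by volumes. Use the product of the invariant measures of (T4) on the three full cones, normalized so that the densities are exactly the products stated there. The open balls of radius $1/2$ around the points of $\mathcal N$ are disjoint and have equal volume. In dimension $h$, such a ball has volume at least $e^{-Ch^2}$. Indeed, center it at $I$, and restrict the $x_i$ to intervals of length $1/(2h)$ on which $|x_i-x_j|\ge|i-j|/(2h)$. The volume is then at least
\[
(2h)^{-h}\prod_{j=0}^{h-1}\frac{j!}{(2h)^j}\ge e^{-Ch^2}.
\]
On the union of the balls, each ordered log-eigenvalue stays in a fixed interval of length $2$. Since $2\sinh(u/2)\le e^{u/2}$ and $\sum_{i<j}|x_i-x_j|=h^2\Gamma(\xi)/2$, we obtain, for any triple in the class,
\[
\#\mathcal N\le\exp\Big(CN'+\frac14\sum_ah_a^2\Gamma(\xi_a)\Big).
\]

If some triple in the class has $\langle X,A^\otimes X\rangle\le2N'$, then some $A\in\mathcal N$ has $\langle X,A^\otimes X\rangle\le2e^3N'$. For fixed $A$, Markov's inequality bounds the probability of the latter event by
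\[
e^{e^3N'}\,\E e^{-\langle X,A^\otimes X\rangle/2}=e^{e^3N'}\det(I+A^\otimes)^{-1/2}\le\exp\Big(e^3N'-\frac{N'}4\E|\xi_1+\xi_2+\xi_3|\Big).
\]
Here we used $\log(1+e^u)\ge u_+$, and $\E\xi_+=\E|\xi|/2$ for centered $\xi$. By~\eqref{eq:balance}, the set $\mathcal T_R$ contributes at most $\exp(CN'+Ch_2R-N'R/32)$ to the probability in~\eqref{eq:cover}. As $d_1$ is large, $Ch_2\le N'/64$. Summing over $R\ge R_0$ proves~\eqref{eq:cover}.

$\boldsymbol{5^o}$. \emph{Localization.}
Let $\bX\in\R^{mh_2\times h_1}$ be the data matrix of Example~1. Since $mh_2\ge2h_1$, with the required probability $\bX$ has bounded condition number, $\|\bX\|_F^2\le2N'$, and the event in~\eqref{eq:cover} fails. Assume all this.

Let $\Theta'=\Theta_2\otimes\Xi$ satisfy $f_P(\Theta')\le0$. Let $A_1$ be the multiple of $(\bX^\T\Theta'\bX)^{-1}$ with determinant one, and put $A=(A_1,\Theta_2,\Xi)$. Then
\[
\langle X,A^\otimes X\rangle=h_1\det(\bX^\T\Theta'\bX)^{1/h_1}\le h_1\det(\bX^\T\bX)^{1/h_1}\le\|\bX\|_F^2\le2N' .
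\]
Moreover, $\|\log A_1\|\le2\|\log\Theta'\|+C$. By~\eqref{eq:jensen}, for a suitable constant $C_1$ the inequality $\gamma(A)\ge1$ implies $A\in\mathcal T_{\lfloor\gamma(A)\rfloor}$. Hence $\gamma(A)<R_0$.

By~\eqref{eq:jensen} again, the set $\{f_P\le0\}$ is compact, and $\|\log\Xi\|\le mR_0$ on it. It contains $I$, so $f_P$ has a minimizer. If there were two, $f_P$ would be constant on the geodesic segment between them. By analyticity it would be constant on the whole geodesic, which contradicts compactness. This proves~\eqref{eq:small}.

$\boldsymbol{6^o}$. \emph{Covering the pairs of subspaces.}
We return to the original dimensions. For projections $P_1$ in $\R^{d_1}$ and $P_2$ in $\R^{d_2}$, of ranks $u=\alpha d_1$ and $v=\beta d_2$, put
\[
B(P_1,P_2)=\sum_{l=1}^m\|P_1Y_lP_2\|_F^2 .
\]
With the required probability $\max_l\|Y_l\|\lesssim\sqrt{d_1}$, and we assume this. Then, for all pairs,
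\begin{equation}
\label{eq:upper}
B(P_1,P_2)\lesssim N\min\{\alpha,\beta\}.
\end{equation}
We claim that, with the required probability, all pairs also satisfy
\begin{equation}
\label{eq:lower}
(1-\alpha)(1-\beta)\le(1+\varepsilon/2)\alpha\beta\quad\Longrightarrow\quad B(P_1,P_2)\gtrsim N\min\{\alpha,\beta\}.
\end{equation}

Fix ranks $u,v\ge1$ satisfying the premise, which can be written as $1-\alpha-\beta\le\varepsilon\alpha\beta/2$. It implies $\max\{\alpha,\beta\}\ge1/3$, $1-\alpha\le(1+\varepsilon/2)\beta$, and $1-\beta\le(1+\varepsilon/2)\alpha$. Put $r=muv=N\alpha\beta$. By~\eqref{eq:threshold},
\[
u(d_1-u)+v(d_2-v)\le(1+\varepsilon/2)\alpha\beta(d_1^2+d_2^2)\le\varkappa r,\qquad\varkappa:=\frac{1+\varepsilon/2}{1+\varepsilon}<1 .
\]
By (T3), the pairs of these ranks have an $\eta$-net with at most $(C/\eta)^{\varkappa r}$ elements. Moving to the nearest net point changes each $P_1Y_lP_2$ by a matrix of rank at most $2\min\{u,v\}$ and norm $O(\eta\sqrt{d_1})$. Since $\max\{u,v\}\gtrsim d_1$, it changes $\sqrt B$ by at most $C_2\eta\sqrt r$, with $C_2$ independent of $\eta$.

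At a fixed pair, $B\sim\chi_r^2$. By (T1), the probability that $\sqrt B\le2C_2\eta\sqrt r$ somewhere on the net is at most
\[
(C/\eta)^{\varkappa r}(2\sqrt e\,C_2\eta)^r\le e^{-r},
\]
if $\eta$ is a sufficiently small constant. Outside this event, $B\ge C_2^2\eta^2r\gtrsim N\min\{\alpha,\beta\}$ for all pairs of these ranks. Since $r\gtrsim d_1$, a union bound over $u,v$ proves~\eqref{eq:lower}.

$\boldsymbol{7^o}$. \emph{The spectrum of the MLE.}
Assume~\eqref{eq:small}, \eqref{eq:upper} and~\eqref{eq:lower}. Absorb the scale into $\wh\Theta_1$, and pass to orthonormal bases in which $\wh\Theta_1=\operatorname{diag}(e^{x_i})$ and $\wh\Theta_2=\operatorname{diag}(e^{-z_j})$. Let $y_{ij}\in\R^m$ collect the $(i,j)$ entries of $Y_1,\dots,Y_m$ in these bases, and put
\[
\pi_{ij}=\frac1Ne^{x_i-z_j}\,y_{ij}^\T\wh\Xi\,y_{ij}\asymp\frac1Ne^{x_i-z_j}\|y_{ij}\|^2 .
\]
The derivatives of $L_n$ in $x_i$ and $z_j$ vanish. This says that $\pi$ is a probability distribution with uniform marginals. For sets $I,J$ of rows and columns, of relative sizes $\alpha,\beta$, it follows that
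\begin{equation}
\label{eq:coupling}
\alpha+\beta-1\le\pi(I\times J)\le\min\{\alpha,\beta\}.
\end{equation}
For $w\in\R$, define the odds
\[
o_x(w)=\frac{\#\{i:x_i\ge w\}}{\#\{i:x_i<w\}},\qquad o_z(w)=\frac{\#\{j:z_j\ge w\}}{\#\{j:z_j<w\}},
\]
which are nonincreasing functions with values in $[0,\infty]$. Let $T$ be a large constant.

First take $I=\{i:x_i\ge w+T\}$ and $J=\{j:z_j<w\}$. If $\alpha\beta>0$ and the premise of~\eqref{eq:lower} held, we would have $\pi(I\times J)\gtrsim e^T\min\{\alpha,\beta\}$, contrary to~\eqref{eq:coupling}. So in all cases $(1-\alpha)(1-\beta)\ge(1+\varepsilon/2)\alpha\beta$, that is,
\begin{equation}
\label{eq:odds1}
(1+\varepsilon/2)\,o_x(w+T)\le o_z(w).
\end{equation}
Next take $I=\{i:x_i<w\}$ and $J=\{j:z_j\ge w+T\}$. By~\eqref{eq:upper} and~\eqref{eq:coupling}, $\alpha+\beta-1\le Ce^{-T}\min\{\alpha,\beta\}$. If the left-hand side is positive, then $\min\{\alpha,\beta\}\le2\alpha\beta$. So in all cases $\alpha+\beta-1\le\varepsilon\alpha\beta/4$, that is,
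\begin{equation}
\label{eq:odds2}
(1-\varepsilon/4)\,o_z(w+T)\le o_x(w).
\end{equation}
Combining~\eqref{eq:odds1} and~\eqref{eq:odds2} gives $(1+\varepsilon/8)\,o_x(w+2T)\le o_x(w)$ for all $w$.

Let $w_0$ be a median of the $x_i$, so that $o_x(w_0)\ge1\ge o_x(w_0+1)$. Iterating in both directions gives $o_x(w_0+w)\le Ce^{-cw}$ and $o_x(w_0-w)\ge ce^{cw}$ for $w\ge1$. By~\eqref{eq:odds1} and~\eqref{eq:odds2}, the same bounds hold for $o_z$ when $w\ge T+1$. Consequently, for all $w\ge0$,
\[
\frac{\#\{i:|x_i-w_0|>w\}}{d_1}+\frac{\#\{j:|z_j-w_0|>w\}}{d_2}\le Ce^{-cw}.
\]
Thus the numbers $x_i-w_0$ and $z_j-w_0$ have bounded mean square, and their moduli are $O(\log d_1)$. The eigenvalues of $\log\wh\Theta$ are $(x_i-w_0)-(z_j-w_0)+O(1)$, with each pair $(i,j)$ occurring equally often. Hence $\|\log\wh\Theta\|_F^2\lesssim D$ and $\|\log\wh\Theta\|\lesssim\log d_1$. \qed

\subsection{Proof of Proposition~\ref{prop:converse}}
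View the data as $d_1\times d_2$ matrices $Y_1,\dots,Y_m$. The block-diagonal matrices $A\oplus B$ such that $AY_l=Y_lB$ for all $l$ form a real algebra with unit, of dimension at least $d_1^2+d_2^2-N\ge5$. By the theorem of Frobenius it is not a division algebra, so it contains a nonzero singular matrix $E$. For small $t>0$, the matrix $A_t\oplus B_t=E+tI$ is invertible, and its condition number tends to infinity as $t\to0$.

The operator $g_t=A_t\otimes(B_t^{-1})^\T\otimes I$ fixes every observation. The condition number of $A_t\oplus B_t$ is at most $\max\{\|g_t\|,\|g_t^{-1}\|\}^2$, so the family $\{g_t^{\pm1}\}$ is unbounded. For $g$ in this family, $L_n(g^\T\Theta g)=L_n(\Theta)-\log|\det g|$. If a minimizer $\wh\Theta$ exists, this forces $|\det g|=1$. The matrices $g^\T\wh\Theta g$ then form an unbounded set of minimizers. \qed

\subsection{Proof of Theorem~\ref{th:minimax}}
$\boldsymbol{1^o}$. \emph{Upper bound.}
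The retained entries follow a tensor normal model with first dimension $p_*$ and the same normalized factors for $a\ge2$. We have $p_*(M-p_*)\ge N_*/6\ge C_0d_2^2$. So the proof of Theorem~\ref{th:factors} applies with $p=p_*$.

$\boldsymbol{2^o}$. \emph{Lower bounds for $N\ge d_1^2$.}
Here $N_*=N$. Take $\cA=\{a\}$ for a single factor, and $\cA=\{1,\dots,k\}$ for the whole matrix. Let $q=\dim\fp$, so that $q\ge2$ and $q\asymp\sum_{a\in\cA}d_a^2$. Consider the centered Gaussian measure on $(\fp,|\cdot|)$ with covariance $I/N$. By (T1), \eqref{eq:S} and Markov's inequality, the set
\[
\{\theta:\ \|\theta\|_+\le C,\ |\theta|^2\le Cq/N\}
\]
has measure at least $1/2$. Every ball of radius $c\sqrt{q/N}$ has measure at most $8^{-q}$. So the set contains $4^q$ points at mutual distances at least $c\sqrt{q/N}$.

Multiply these points by a small constant $\eta$. For each resulting $\theta$, take $\Theta_{*,a}=e^{\theta_a}$ for $a\in\cA$, with $\tau=1$ and all other factors equal to $I$. Since $\|\theta\|\le1$, the Kullback--Leibler divergence of the sample from the standard Gaussian one is $O(N|\theta|^2)=O(\eta^2q)$. For small $\eta$, Fano's inequality shows that any test among these hypotheses, randomized or not, errs with average probability at least $1/2$. By (T4), their squared Fisher--Rao separation is at least of order $d_aq/N$ for the factor, and $Dq/N$ for the whole matrix. This gives the claimed bounds.

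$\boldsymbol{3^o}$. \emph{Lower bound for $N<d_1^2$.}
Here $M<d_1$ and $N_*=M^2$. Fix $a\ge2$, and take the finite family of matrices $\Theta'$ that step $2^o$ provides for the format $(M,d_2,\dots,d_k)$. In the original format, let the first covariance factor be the random matrix $F^\T F$, where
\[
F=\begin{pmatrix}I_M&B\\0&\sigma I_{d_1-M}\end{pmatrix},
\]
$B$ is a Gaussian matrix, and $\sigma>0$. The data matrix has the law of $[\bX_0,\ \bX_0B+\sigma\Theta'^{-1/2}G]$. Here $\bX_0\in\R^{M\times M}$ is the data matrix for the smaller format, and $G$ is an independent Gaussian matrix.

Given $\bX_0$, the last $d_1-M$ columns are independent, with law $\mathcal N(0,\bX_0\bX_0^\T+\sigma^2\Theta'^{-1})$. The matrix $\bX_0$ is almost surely invertible. So, as $\sigma\to0$, the law of the data converges in total variation to that of $[\bX_0,\bX_0B]$, for each of the finitely many hypotheses. This matrix can be simulated from $\bX_0$ without knowing $\Theta'$. For small $\sigma$, the lower bound of step $2^o$, with $M^2$ in place of $N$, therefore holds with probability at least $1/3$ on average over $\Theta'$ and $B$. Hence it holds for some fixed $\Theta'$ and $B$. \qed

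\end{document}
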